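\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Sa}{\mathbb S}
\newcommand{\Rnp}{\mathbb R^{n+1}_+}
\newcommand{\p}{\partial}
\newcommand{\La}{\mathscr L_a}
\newcommand{\Gb}{\overline{\mathscr G}_a}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Vs}{\mathcal V}
\newcommand{\Df}{\mathfrak D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Bo}{\mathscr B}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

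\title[Unique continuation and the structure of the free boundary]
{Unique continuation and the structure of the free boundary in the thin
obstacle problem for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic thin obstacle problem with weight $y^a$, $0\le a<1$.
This includes the parabolic Signorini problem and the extension of the obstacle
problem for $(\p_t-\Delta_x)^s$, $0<s\le 1/2$. We prove a Carleman estimate for
the difference of two arbitrary solutions. It yields strong unique continuation
for such differences, whatever the obstacle, and a Monneau type estimate that
is available at every frequency. Our main result is that, for a smooth
obstacle, all free boundary points of finite frequency are covered, stratum by
stratum, by $C^1$ manifolds in space-time. The proof requires neither a
classification of the blowups nor their uniqueness.
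\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Much of the fine regularity theory for thin obstacle problems rests on
comparing a solution with one of its blowups, and is therefore confined to the
points where the blowups can be written down. The aim of this paper is to
compare two \emph{arbitrary} solutions, and in this way to describe the free
boundary at all of its points of finite frequency. We work with the problem
\begin{equation}\label{pb}
\begin{cases}
y^a\p_tU=\operatorname{div}_X(y^a\nabla_XU)&\text{in }\Q_R^+,\\
\min\{U(x,0,t)-\psi(x,t),\,-\p_y^aU(x,0,t)\}=0&\text{on }Q_R,
\end{cases}
\end{equation}
where $X=(x,y)\in\R^n\times(0,\infty)$ and
$\p^a_yU=\lim_{y\to0^+}y^a\p_yU$; the remaining notation is explained in
Section~\ref{S:prelim}. For $a=0$ this is the parabolic Signorini problem. In
general, by the extension procedure of \cite{NS,ST}, it is the local form of
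\begin{equation}\label{nonlocal}
\min\{u-\psi,\ (\p_t-\Delta_x)^su\}=0,\qquad s=\tfrac{1-a}2 .
\end{equation}

The systematic study of the free boundary in \eqref{pb} began, for $a=0$, with
the memoir of Danielli, Garofalo, Petrosyan and To \cite{DGPT}. The range
$-1<a<1$ was treated by Athanasopoulos, Caffarelli and Milakis \cite{ACM} and by
Banerjee, Danielli, Garofalo and Petrosyan \cite{BDGP1,BDGP2}. An Almgren-Poon
monotonicity formula assigns to each free boundary point a frequency
$\kappa\ge1+s$. Near the points with $\kappa=1+s$ the free boundary is a regular
hypersurface. The points where $\kappa$ is an even integer form the singular
set, which is contained in countably many manifolds
\cite[Theorem 11.2]{BDGP1}. For $a=0$, rates of convergence to the blowup were
obtained by Shi \cite{Sh}. Recently Carducci, Colombo and Torres-Latorre
\cite{CCT} proved uniqueness of blowups at odd frequencies, and described the
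entire free boundary of solutions that increase in time, for which only the
frequencies $3/2$, $2$ and $3$ occur. For the time-independent problem, Focardi
and Spadaro \cite{FS} showed that the free boundary is rectifiable, that is,
covered by $C^1$ manifolds up to a null set.

At the other frequencies the blowups have not been classified, and it is not
known whether they are unique. The treatment of the singular set in
\cite{GP,DGPT,BDGP1} uses a formula of Monneau type \cite{Mo} for $U-p$, where
$p$ is a polynomial solution. That formula depends on the fact that
$\p_y^ap=0$. If $p$ is replaced by a general solution, the boundary terms in
its proof no longer have a sign.

We show that, when $0\le a<1$, there is a substitute which holds for every pair
of solutions. All that it uses about their difference $w$ is the inequality
\begin{equation}\label{sign}
w\,\p_y^aw\ge0\quad\text{on }\{y=0\}.
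\end{equation}
Under \eqref{sign} alone we prove a Carleman estimate with weights $|t|^{-m}$,
$m\in\mathbb N$ (Theorem~\ref{T:carleman}). It has three consequences.

First, if $w$ vanishes at a point to order greater than $m$, then at every scale
$r$ it is bounded, in the Gaussian mean, by $Cr^m(1+|\log r|)$ times its size at
scale one (Theorem~\ref{T:monneau}). The constant does not depend on the two
solutions or on their contact sets.

Second, two solutions that agree to infinite order at a point of the thin space
agree on the whole time slice through that point. If they are global, as in
\eqref{nonlocal}, they also agree at all earlier times (Theorem~\ref{T:sucp}).
No regularity of the obstacle is needed.

Third, and this is our main result, the structure theorem of \cite{BDGP1}
extends from the singular set to every finite frequency
(Theorem~\ref{T:structure}). For a smooth obstacle, the free boundary points
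having \emph{some} blowup that is invariant in at most $d$ space-time directions
are contained in countably many $C^1$ manifolds of dimension at most $d$. No
null set is discarded, and the manifolds are $C^1$ jointly in $x$ and $t$. Near a
point whose frequency is not an odd integer, a single manifold contains all the
points of equal or higher frequency.

To put the second result in context, we recall that boundary unique continuation
is usually obtained under assumptions on the size or the smoothness of the
boundary condition. See \cite{BG,ABDG} for the operator in \eqref{pb} with a
potential, \cite{Li} for the elliptic Robin problem, and \cite{FFFN,DF} for
regular Dirichlet-Neumann junctions. The boundary condition satisfied by $w$
obeys no such bounds. Our proof expands $w$ in self-similar variables, as in
Escauriaza's work on the heat operator \cite{E}, and reduces everything to the
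sign of the real part of a quotient of Gamma functions on certain vertical
lines. The idea of combining a unilateral condition with such a positivity
property of the Dirichlet-to-Neumann symbol appears in the work of Lebeau and
Schatzman on the wave equation \cite{LS}, and it is akin to the resolvent
criteria for inertial manifolds in \cite{Mik}. For $a=0$ the positivity
degenerates, and some of our work goes into this borderline case. The passage
from tangent spaces to manifolds is due to Glaeser \cite{Gl}.

We do not prove that blowups are unique, and we say nothing about points of
infinite frequency. We also do not treat $-1<a<0$. In that range the basic
estimate is false for functions that only satisfy \eqref{sign}, see
Remark~\ref{R:sharp}.

The paper is organized as follows. Section~\ref{S:prelim} fixes the notation. In
Section~\ref{S:classes} we introduce a class of functions that contains the
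differences of solutions. Section~\ref{S:carleman} is devoted to the Carleman
estimate, and Section~\ref{S:ucp} to the Monneau type estimate and to unique
continuation. In Section~\ref{S:tangent} we attach a tangent space to each free
boundary point, and in Section~\ref{S:structure} we prove the structure theorem.
The proofs of three auxiliary lemmas are collected in the appendix.

\section{Notations and Preliminaries}\label{S:prelim}

Unless otherwise stated, $0\le a<1$ and $s=(1-a)/2\in(0,1/2]$. We write $B_r$ and
$\B_r$ for the balls centered at the origin in $\R^n$ and $\R^{n+1}$, and
\[
Q_r=B_r\times(-r^2,0],\qquad \Q_r=\B_r\times(-r^2,0],\qquad
\Sa_r=\R^{n+1}\times(-r^2,0].
\]
A superscript $+$ indicates the intersection with $\{y>0\}$. Points
$z=(x,t)$ of the thin space are identified with $(x,0,t)$. We let
$\delta_r(X,t)=(rX,r^2t)$, $|(X,t)|=(|X|^2+|t|)^{1/2}$, and
\[
\La U=y^a\p_tU-\operatorname{div}_X(y^a\nabla U),\qquad
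\Delta_a=\Delta_X+\frac ay\,\p_y .
\]
The backward heat kernel and the height of a function $w$ are
\[
\Gb(X,t)=c_{n,a}|t|^{-\frac{n+a+1}2}e^{-\frac{|X|^2}{4|t|}},\qquad
H(w,r)=\frac1{r^2}\int_{\Sa_r^+}w^2\,\Gb\,y^a\,dXdt,
\]
where $c_{n,a}$ makes $d\gamma=\Gb(X,-1)y^adX$ a probability measure on $\Rnp$.
It is the product of a Gaussian probability measure $\gamma'$ on $\R^n$ and of a
probability measure $\gamma_1$ on $(0,\infty)$.

Let $\Hs=L^2(\gamma)$, $\Vs=H^1(\gamma)$, $\Hs_1=L^2(\gamma_1)$ and
$\Vs_1=H^1(\gamma_1)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
refer to $\Hs$ or $\Hs_1$. For $v\in\Hs$ we set $\check v(x,y)=v(-x,y)$. The form
$2\|\nabla v\|^2$ corresponds to the operator
\[
\mathscr N=-2\Delta_x+x\cdot\nabla_x+\Bo,\qquad
\Bo=-2\Big(\p_y^2+\frac ay\p_y\Big)+y\p_y .
\]
The Hermite polynomials $\mathfrak h_\alpha$ form an orthonormal basis of
$L^2(\gamma')$. They have parity $(-1)^{|\alpha|}$ and satisfy
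$(-2\Delta_x+x\cdot\nabla_x)\mathfrak h_\alpha=|\alpha|\mathfrak h_\alpha$. Thus,
if $v=\sum_\alpha v_\alpha(y)\mathfrak h_\alpha(x)$,
\begin{equation}\label{hermite}
2\|\nabla v\|^2=\sum_\alpha\big(2\|v_\alpha'\|^2+|\alpha|\,\|v_\alpha\|^2\big).
\end{equation}
We denote by $\Bo_N$ and $\Bo_D$ the self-adjoint realizations of $\Bo$ with
form domains $\Vs_1$ and $\{\phi\in\Vs_1\mid\phi(0)=0\}$. Their eigenfunctions
are the Laguerre functions $L_j^{(-s)}(y^2/4)$ and $y^{2s}L_j^{(s)}(y^2/4)$, so
that
\begin{equation}\label{spec}
\operatorname{spec}\Bo_N=\{0,2,4,\dots\},\qquad
\operatorname{spec}\Bo_D=\{2s,2s+2,2s+4,\dots\}.
\end{equation}
In particular, the embedding $\Vs\subset\Hs$ is compact.

\section{Classes of solutions}\label{S:classes}

Let $\Q=\B_R\times(-T,0]$, and let $\psi$ be any measurable function on the thin
space. We say that $U$ solves the thin obstacle problem in $\Q^+$, with
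right-hand side $F\in L^2(\Q^+,y^a)$, if $U,\nabla U,U_t\in L^2(\Q^+,y^a)$, the
trace of $U$ is $\ge\psi$, and
\begin{equation}\label{vi}
\int_{\Q^+}\big[(U_t-F)(W-U)+\nabla U\cdot\nabla(W-U)\big]y^a\ge0
\end{equation}
for all $W$ with $W,\nabla W\in L^2(\Q^+,y^a)$ and trace $\ge\psi$ that agree with
$U$ outside a compact subset of $\B_R\times(-T,0)$. For $F=0$ this is the weak
form of \eqref{pb}. The next definition is a weak form of \eqref{sign}.

\begin{dfn}\label{D:class}
We write $w\in\Df_F(\Q^+)$ if $w,\nabla w,F\in L^2(\Q^+,y^a)$, the equation
$\La w=y^aF$ holds in the sense of distributions in $\{y>0\}$, and
\begin{equation}\label{diss}
\int_{\Q^+}\Big[-\frac12w^2\vf_t+|\nabla w|^2\vf+w\nabla w\cdot\nabla\vf\Big]y^a
\le\int_{\Q^+}Fw\vf\,y^a
\end{equation}
for every nonnegative $\vf\in C_0^\infty(\B_R\times(-T,0))$. We write
$w\in\Df^c_F$ if this holds for all $R$ and $T$, and $w$ has bounded support and
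vanishes for $t\le-1$.
\end{dfn}

\begin{lemma}\label{L:diff}
If $U_1,U_2$ solve the thin obstacle problem in $\Q^+$ with the same obstacle and
right-hand sides $F_1,F_2$, then $w=U_1-U_2\in\Df_{F_1-F_2}(\Q^+)$.
\end{lemma}

\begin{proof}
The equation in $\{y>0\}$ is clear. For \eqref{diss} we may assume $\vf\le1$.
Take $W=U_1-\vf w$ in the inequality for $U_1$ and $W=U_2+\vf w$ in the one for
$U_2$, and add.
\end{proof}

The proofs of the next two lemmas are in Section~\ref{S:app}.

\begin{lemma}\label{L:cut}
Let $w\in\Df_F(\Q^+)$, and let $\zeta$ be smooth on $\overline\Q$ and even in $y$.
Then $\zeta w\in\Df_{F_\zeta}(\Q^+)$, where
\[
F_\zeta=\zeta F+(\zeta_t-\Delta_a\zeta)w-2\nabla\zeta\cdot\nabla w .
\]
If $\zeta$ vanishes near the parabolic boundary of $\Q$, then
\begin{equation}\label{cacc}
\int_{\Q^+}\zeta^2|\nabla w|^2y^a\le
C\int_{\Q^+}\big[(\zeta^2+|\zeta\zeta_t|+|\nabla\zeta|^2)w^2+\zeta^2F^2\big]y^a .
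\end{equation}
\end{lemma}

Given $w\in\Df^c_F$ and $\mu\ge0$, we call the pair
\[
v(X,\sigma)=e^{\mu\sigma}w(e^{-\sigma}X,-e^{-2\sigma}),\qquad
f(X,\sigma)=2e^{(\mu-2)\sigma}F(e^{-\sigma}X,-e^{-2\sigma})
\]
the \emph{transform of degree} $\mu$ of $(w,F)$. We regard $v$ and $f$ as
$\Hs$-valued functions of $\sigma\in\R$. They vanish for $\sigma<0$, and
\begin{equation}\label{eqv}
\p_\sigma v+(\mathscr N-\mu)v=f\quad\text{in }\{y>0\}.
\end{equation}
Moreover,
\begin{equation}\label{Hv}
H(w,r)=\frac2{r^2}\int_{|\log r|}^\infty e^{-2(\mu+1)\sigma}\|v\|^2d\sigma,
\qquad 0<r\le1.
\end{equation}

\begin{lemma}\label{L:energy}
For every nonnegative $\chi\in C_0^\infty(\R)$,
\begin{equation}\label{enloc}
\int\Big[-\frac12\chi'\|v\|^2+\chi\big(2\|\nabla v\|^2-\mu\|v\|^2\big)\Big]d\sigma
\le\int\chi\langle f,v\rangle\,d\sigma .
\end{equation}
If $v,f\in L^2(\R;\Hs)$, then $v\in L^2(\R;\Vs)$ and
\begin{equation}\label{en}
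\int\big(2\|\nabla v\|^2-\mu\|v\|^2\big)d\sigma\le\int\langle f,v\rangle\,d\sigma .
\end{equation}
\end{lemma}

\section{A Carleman estimate}\label{S:carleman}

Our plan is to show that, when $\mu$ is an integer, the equation \eqref{eqv} by
itself gives a lower bound for the left-hand side of \eqref{en}. We begin in one
dimension. For complex-valued functions in $\Vs_1$ and $l\in\mathbb Z$, put
\[
\E_l(\phi,\tilde\phi)=2\langle\phi',\tilde\phi'\rangle-l\langle\phi,\tilde\phi\rangle,
\qquad \E_l(\phi)=\E_l(\phi,\phi).
\]
For $\omega\in\R$ we write $\omega_*=\min\{|\omega|,1\}$. Note that no boundary
condition is imposed in the next three lemmas.

\begin{lemma}\label{L:key}
Let $l\in\mathbb Z$, $\omega\in\R$, and let $0\ne\phi\in\Vs_1$ solve
$\Bo\phi=(l-i\omega)\phi$ in $(0,\infty)$. Then
\begin{equation}\label{key}
\E_l(\phi)\ge\frac{s\,\omega_*^2}{2(l^++2)}\,\|\phi\|^2 .
\end{equation}
If $\omega=0$ and $\E_l(\phi)=0$, then $l\ge0$ and one of the following holds:
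\begin{itemize}
\item[(i)] $l$ is even, and $\phi$ is an even polynomial with $\phi(0)\ne0$;
\item[(ii)] $l$ is odd, $a=0$, and $\phi$ is an odd polynomial with $\phi'(0)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $l\le-1$, then $\E_l(\phi)\ge\|\phi\|^2$. Let $l\ge0$. After conjugation we may
assume $\omega\ge0$. Set $\xi=(-l+i\omega)/2$. In the variable $\rho=y^2/4$ the
equation becomes Kummer's equation
$\rho\phi_{\rho\rho}+(1-s-\rho)\phi_\rho-\xi\phi=0$. Its solutions are multiples of
Tricomi's function, or else grow like $e^\rho$ times a power, and the latter are
not in $\Hs_1$. By \cite[(13.2.42)]{DLMF} we may therefore assume that
\begin{equation}\label{tricomi}
\phi=\frac{\Gamma(s)}{\Gamma(\xi+s)}M(\xi,1-s,\rho)
+\frac{\Gamma(-s)}{\Gamma(\xi)}\,\rho^sM(\xi+s,1+s,\rho),
\end{equation}
where $M$ is Kummer's function. Hence $\phi(0)=\Gamma(s)/\Gamma(\xi+s)$ and
$-\p_y^a\phi(0)=2^{1-2s}\Gamma(1-s)/\Gamma(\xi)$. Multiplying the equation by
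$\bar\phi$ and integrating by parts, we find
\begin{equation}\label{green}
\E_l(\phi)+i\omega\|\phi\|^2=\frac{C_s}{\Gamma(\xi)\,\overline{\Gamma(\xi+s)}},
\qquad C_s>0 .
\end{equation}

Let $\omega>0$. By the reflection formula, the right-hand side of \eqref{green} is
a positive multiple of
\[
\frac{\Gamma(\xi+s)}{\Gamma(\xi)}
=\frac1{\cos\pi s+\sin\pi s\,\cot\pi\xi}\cdot\frac{\Gamma(1-\xi)}{\Gamma(1-s-\xi)} .
\]
Now $\cot\pi\xi$ equals $-i\coth(\pi\omega/2)$ if $l$ is even, and
$-i\tanh(\pi\omega/2)$ if $l$ is odd. Since $s\le1/2$, we have $\cos\pi s\ge0$, so
the first factor has argument $\vartheta_1\in(0,\pi/2]$. By the series for
$\Gamma'/\Gamma$, the second factor has argument $-\vartheta_2$, where
\[
\vartheta_2=\int_0^s\sum_{j\ge0}\frac{\beta}{(b+u+j)^2+\beta^2}\,du,
\qquad \beta=\frac\omega2,\quad b=1-s+\frac l2\ge\frac12 .
\]
Comparing the sum with an integral, we obtain
\[
s\arctan\frac\omega{l+2}\le\vartheta_2\le s\Big(1+\frac\pi2\Big)<\frac\pi2 .
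\]
The left-hand side of \eqref{green} has positive imaginary part, so its argument
$\vartheta_1-\vartheta_2$ lies in $(0,\pi/2-\vartheta_2]$. It follows that
\[
\E_l(\phi)\ge\omega\tan\vartheta_2\,\|\phi\|^2
\ge s\,\omega\arctan\frac{\omega}{l+2}\,\|\phi\|^2,
\]
which implies \eqref{key}.

Let $\omega=0$. If $l$ is odd and $s<1/2$, then $\xi$ and $\xi+s$ lie between the
same two consecutive integers, and \eqref{green} is positive. In the remaining
cases $\xi$ or $\xi+s$ is a nonpositive integer. Then \eqref{green} vanishes, and
\eqref{tricomi} gives (i) or (ii).
\end{proof}

\begin{lemma}\label{L:res}
Let $m\ge0$ be an integer, and let $p\in\Vs$ satisfy $\mathscr Np=mp$ in $\{y>0\}$
and $2\|\nabla p\|^2\le m\|p\|^2$. Then $p=p_N+p_D$, where $p_N$ is a polynomial
even in $y$, $p_D$ is a polynomial odd in $y$, and
\[
\check p_N=(-1)^mp_N,\qquad \check p_D=-(-1)^mp_D .
\]
If $a>0$, then $p_D=0$. Moreover, $p_N=0$ if $p_N(\cdot,0)\equiv0$, and $p_D=0$ if
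$\p_yp_D(\cdot,0)\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{hermite}, $\sum_\alpha\E_{m-|\alpha|}(p_\alpha)\le0$. By
Lemma~\ref{L:key} all the terms are nonnegative, hence zero. Group them according
to the alternatives (i) and (ii).
\end{proof}

\begin{lemma}\label{L:inhom}
Let $m\ge1$ and $l\le m$ be integers, and let $\phi\in\Vs_1$ solve
$(\Bo-l+i\omega)\phi=g\in\Hs_1$ in $(0,\infty)$. Then, with $c,C>0$ depending only
on $a$,
\[
\E_l(\phi)-\Re\langle g,\phi\rangle\ge
\frac cm\,\omega_*^2\|\phi\|^2-(-1)^l\Re\langle g,\phi\rangle-Cm\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi_1=(\Bo_*-l+i\omega)^{-1}g$, where $\Bo_*=\Bo_N$ if $l$ is odd and
$\Bo_*=\Bo_D$ if $l$ is even. By \eqref{spec}, $l$ has distance at least $2s$ from
the spectrum of $\Bo_*$. Therefore
\[
\|\phi_1\|\le C\|g\|,\qquad |\omega|\,\|\phi_1\|\le C\omega_*\|g\|,\qquad
\E_l(\phi_1)=\Re\langle g,\phi_1\rangle .
\]
The function $\phi_0=\phi-\phi_1$ solves the homogeneous equation. If $l$ is odd,
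we test the equation for $\phi_1$ with $\phi_0$. If $l$ is even, we test the
equation for $\phi_0$ with $\phi_1$, which vanishes at $0$. This gives,
respectively,
\[
\E_l(\phi_1,\phi_0)=\langle g,\phi_0\rangle-i\omega\langle\phi_1,\phi_0\rangle,
\qquad
\E_l(\phi_0,\phi_1)=-i\omega\langle\phi_0,\phi_1\rangle .
\]
In both cases,
\[
\E_l(\phi)\ge\E_l(\phi_0)+\big(1-(-1)^l\big)\Re\langle g,\phi\rangle
-C\omega_*\|g\|\,\|\phi_0\|-C\|g\|^2 .
\]
We conclude by applying \eqref{key} to $\phi_0$, and then using Young's inequality
and $\|\phi_0\|^2\ge\frac12\|\phi\|^2-C\|g\|^2$.
\end{proof}

The factor $\omega_*^2$ leads us to the quantity
\[
\I(v)=\int_0^1\int_\R\|v(\sigma+\rho)-v(\sigma)\|^2\,d\sigma\,d\rho .
\]
If $v=0$ for $\sigma<0$, then
\begin{equation}\label{hardy}
\int_0^\infty\frac{\|v(\sigma)\|^2}{(1+\sigma)^2}\,d\sigma
\le4\int_\R\|v(\sigma+1)-v(\sigma)\|^2d\sigma\le16\,\I(v).
\end{equation}
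The first inequality is the discrete Hardy inequality for the sequences
$j\mapsto v(u+j)$, integrated over $u\in(0,1)$. The second follows by inserting
$v(\sigma+\rho)$ and averaging in $\rho$.

\begin{thrm}[Carleman estimate]\label{T:carleman}
Let $m\ge1$ be an integer, let $w\in\Df^c_F$, and let $(v,f)$ be the transform of
degree $m$. Assume that
\begin{equation}\label{hyp}
\lim_{L\to\infty}\frac1{L^2}\int_0^L\|v\|^2d\sigma=0,\qquad
\liminf_{L\to\infty}\ (-1)^m\int_L^{L+1}\langle v,\check v\rangle\,d\sigma\ge0 .
\end{equation}
Then, with $C$ depending only on $a$,
\begin{equation}\label{carleman}
\I(v)+\int_0^\infty\frac{\|v\|^2}{(1+\sigma)^2}\,d\sigma
\le Cm^2\int_0^\infty(1+\sigma)^2\|f\|^2d\sigma .
\end{equation}
In particular, \eqref{carleman} holds whenever $v\in L^2(\R;\Hs)$.
\end{thrm}

\begin{proof}
We may assume that the right-hand side of \eqref{carleman} is finite.

\medskip
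\emph{Step 1:} Suppose first that $v\in L^2(\R;\Hs)$. Take the Fourier transform
in $\sigma$ and expand in Hermite polynomials. By \eqref{eqv}, for every $\alpha$
and a.e.\ $\omega$, the functions $\phi=\hat v_\alpha(\omega)$ and
$g=\hat f_\alpha(\omega)$ satisfy the assumptions of Lemma~\ref{L:inhom} with
$l=m-|\alpha|$. By \eqref{hermite} and Plancherel's theorem, \eqref{en} says that
\[
\sum_\alpha\int\big[\E_{m-|\alpha|}(\hat v_\alpha)
-\Re\langle\hat f_\alpha,\hat v_\alpha\rangle\big]d\omega\le0 .
\]
Since $|e^{i\omega\rho}-1|\le2\omega_*$ for $0<\rho<1$, and
$(\check v)_\alpha=(-1)^{|\alpha|}v_\alpha$, Lemma~\ref{L:inhom} gives
\begin{equation}\label{basic}
\frac cm\,\I(v)\le(-1)^m\int\langle f,\check v\rangle\,d\sigma+Cm\int\|f\|^2d\sigma .
\end{equation}

\medskip
\emph{Step 2:} In general, let $\chi$ be smooth and nonincreasing, with $\chi=1$
on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_L=\chi(\sigma/L)$. By
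Lemma~\ref{L:cut}, we can apply \eqref{basic} to the pair
$(\chi_Lv,\ \chi_Lf+\chi_L'v)$. The first condition in \eqref{hyp} gives
$\int\|\chi_L'v\|^2\to0$.

The function $\theta_L=-\chi_L\chi_L'$ is nonnegative, is supported in $[L,2L]$,
has integral $1/2$, and satisfies $|\theta_L'|\le CL^{-2}$. Hence
\[
\Big|\int\theta_L\langle v,\check v\rangle\,d\sigma
-\int\theta_L(u)\int_u^{u+1}\langle v,\check v\rangle\,d\sigma\,du\Big|
\le\frac C{L^2}\int_0^{2L+1}\|v\|^2d\sigma\to0 .
\]
The second condition in \eqref{hyp} now shows that
$\limsup_{L\to\infty}(-1)^m\int\chi_L\chi_L'\langle v,\check v\rangle\le0$. Thus
\[
\frac cm\,\I(\chi_Lv)\le
\Big(\int_0^\infty(1+\sigma)^2\|f\|^2\Big)^{1/2}
\Big(\int_0^\infty\frac{\|\chi_Lv\|^2}{(1+\sigma)^2}\Big)^{1/2}
+Cm\int\|f\|^2+o(1).
\]
We use \eqref{hardy} and Young's inequality to absorb the factor containing
$\chi_Lv$, and then let $L\to\infty$ by Fatou's lemma.
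\end{proof}

At odd frequencies the second condition in \eqref{hyp} fails, and we will use the
following simpler estimate instead.

\begin{prop}\label{P:small}
Let $a=0$ and $\mu\in\frac12+\mathbb N$. There are $\eta,C>0$, depending only on $n$
and $\mu$, with the following property. Let $w\in\Df^c_F$, and suppose that its
transform of degree $\mu$ satisfies $v,f\in L^2(\R;\Hs)$. Suppose also that, for
a.e.\ $\sigma$, the trace of $v(\sigma)$ vanishes outside a set of
$\gamma'$-measure at most $2\eta$. Then $\int\|v\|^2\le C\int\|f\|^2$.
\end{prop}

\begin{proof}
With $\phi,g$ as in Step 1 above and $\nu=\mu-|\alpha|-i\omega$, we have
\[
\phi=\phi(0)+(\Bo_D-\nu)^{-1}\big(g+\nu\phi(0)\big).
\]
The distance from $\nu$ to the spectrum of $\Bo_D$ is at least $c_\mu(1+|\nu|)$,
so $\|\phi\|\le C(|\phi(0)|+\|g\|)$. Together with \eqref{en}, this yields
\begin{equation}\label{small}
\int\|v\|_\Vs^2\,d\sigma\le
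C\int\big(\|v(\cdot,0,\sigma)\|^2_{L^2(\gamma')}+\|f\|^2\big)d\sigma .
\end{equation}
The trace map $\Vs\to L^2(\gamma')$ is compact, because
$\|v(\cdot,0)\|^2_{L^2(\gamma')}\le C\|v\|\,\|v\|_\Vs$. The squares of the traces
of the unit ball of $\Vs$ are therefore uniformly integrable. So, if $\eta$ is
small, the first term on the right of \eqref{small} can be absorbed.
\end{proof}

\section{Monneau type estimate and unique continuation}\label{S:ucp}

We fix a smooth cut-off function $0\le\zeta\le1$, even in $y$, which equals $1$ on
$\Q_{1/2}$ and vanishes in $\{t\le0\}\setminus\Q_{3/4}$. If
$w\in\Df_F(\Q_1^+)$, then $\zeta w\in\Df^c_{F_\zeta}$ by Lemma~\ref{L:cut}.

\begin{lemma}\label{L:rhs}
Let $m\ge1$ be an integer, and let $w\in\Df_F(\Q_1^+)$ with
$|F|\le A|(X,t)|^{m-1}$. Then the transform of degree $m$ of $(\zeta w,F_\zeta)$
satisfies
\[
\int_0^\infty(1+\sigma)^2\|f\|^2d\sigma\le(Cm)^m\int_{\Q_1^+}w^2y^a+C_mA^2,
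\]
where $C=C(n,a)$ and $C_m=C(n,a,m)$.
\end{lemma}

\begin{proof}
Since $(1+\sigma)^2\le e^{2\sigma}$, a change of variables bounds the left-hand
side by
\[
2\int_{\Sa_1^+}|t|^{-m}\,(F_\zeta-\zeta F)^2\,\Gb\,y^a
\]
times a numerical constant, plus the contribution of $\zeta F$. The transform of
$\zeta F$ has norm at most $C_mAe^{-\sigma}$, so it contributes $C_mA^2$. The
function $F_\zeta-\zeta F$ vanishes in $\Q_{1/2}$, and its norm in $L^2(y^a)$ is
controlled by \eqref{cacc}. Outside $\Q_{1/2}$ either $|t|\ge1/4$ or $|X|\ge1/2$.
Since $|t|^{-N}e^{-1/(16|t|)}\le(16N)^N$, we have $|t|^{-m}\Gb\le(Cm)^m$ there.
\end{proof}

\begin{thrm}[Monneau type estimate]\label{T:monneau}
Let $w$, $m$ and $A$ be as in Lemma~\ref{L:rhs}. Suppose that
$H(\zeta w,r)=O(r^{2m+\delta})$ as $r\to0$, for some $\delta>0$. Then, for all
$0<r\le1$,
\[
H(\zeta w,r)\le r^{2m}(1+|\log r|)^2\Big((Cm)^m\int_{\Q_1^+}w^2y^a+C_mA^2\Big).
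\]
\end{thrm}

\begin{proof}
By \eqref{Hv} and the assumption, $v\in L^2(\R;\Hs)$. Since
$(1+\sigma)e^{-(m+1)\sigma}$ is decreasing, \eqref{Hv} also gives
\begin{equation}\label{Hbound}
H(\zeta w,r)\le2r^{2m}(1+|\log r|)^2\int_0^\infty\frac{\|v\|^2}{(1+\sigma)^2}\,d\sigma .
\end{equation}
Now apply Theorem~\ref{T:carleman} and Lemma~\ref{L:rhs}.
\end{proof}

\begin{thrm}[Strong unique continuation]\label{T:sucp}
Let $0\le a<1$, and let $U_1,U_2$ solve \eqref{pb} in $\Q_1^+$ with the same
measurable obstacle. Suppose that $w=U_1-U_2$ satisfies
\begin{equation}\label{flat}
\int_{\Q_r^+}w^2y^a=O(r^N)\quad\text{as }r\to0,\ \text{for every }N.
\end{equation}
\begin{itemize}
\item[(i)] Then $U_1(\cdot,0)=U_2(\cdot,0)$ in $\B_1^+$.
\item[(ii)] If $U_1,U_2$ are solutions in $\B_R^+\times(-1,0]$ for every $R$, and
the integral of $w^2y^a$ over this set grows at most polynomially in $R$, then
$U_1\equiv U_2$ in $\Sa_1^+$.
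\end{itemize}
The same conclusions hold for any $w$ of class $\Df_0$.
\end{thrm}

\begin{proof}
By Lemma~\ref{L:diff} it is enough to consider $w$ of class $\Df_0$. Decompose
$\Sa_r^+$ into the sets where $|t|\sim\rho^2$ and $|X|\sim2^j\rho$, on which
$\Gb\le C\rho^{-(n+a+1)}e^{-c4^j}$. Then \eqref{flat} shows that
$H(\zeta w,r)=O(r^N)$ for every $N$.

(i) Theorem~\ref{T:monneau} applies with $A=0$ and every $m$. For small $r$ we
choose $m=\lfloor1/(eCr^2)\rfloor$, and obtain $H(\zeta w,r)\le C'e^{-c/r^2}$. Let
$\rho^2=\min\{c,1/4\}$. On $\B_\rho^+\times(-r^2,-r^2/2)$ we have
$\Gb\ge c'e^{-c/(2r^2)}$, and therefore
\[
\frac1{r^2}\int_{-r^2}^{-r^2/2}\int_{\B_\rho^+}w^2y^a\to0\quad\text{as }r\to0 .
\]
In $\{y>0\}$ the function $w$ solves a parabolic equation with analytic
coefficients. It is thus smooth up to $t=0$ and analytic in $X$, see \cite{Ei}.
Hence $w(\cdot,0)$ vanishes in $\B_\rho^+$, and then in $\B_1^+$.

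(ii) Fix $0<T<1$. We apply \eqref{carleman} and \eqref{Hbound} with the cut-off
function $\zeta_1(|X|/R)\zeta_2(t)$. Here $\zeta_1$ equals $1$ on $[0,1]$ and has
compact support, while $\zeta_2$ equals $1$ on $[-T,0]$ and vanishes near $t=-1$.
The terms containing derivatives of $\zeta_1$ tend to zero as $R\to\infty$, by
\eqref{cacc}, the growth assumption and the decay of $\Gb$. The term containing
$\zeta_2'$ is at most $C_TT^{-m}$. So, for $r^2<T$,
\[
H(w,r)\le C_Tm^2(r^2/T)^m(1+|\log r|)^2 .
\]
Letting $m\to\infty$, and then $r^2\to T\to1$, we conclude that $w\equiv0$.
\end{proof}

\begin{rmrk}\label{R:sharp}
Theorem~\ref{T:monneau} is false for every $-1<a<0$ and every $m\ge1$. Given
$\rho>0$, let $\theta(y,t)=1$ for $t\le-\rho^2$. For $t>-\rho^2$, continue $\theta$
as the bounded solution of $\La\theta=0$ with $\theta(0,t)=0$. Let $q(x,t)$ be a
nonzero caloric polynomial, homogeneous of degree $m-1$. Then
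$w=q\theta\in\Df_0(\Q_1^+)$ is bounded uniformly in $\rho$, and it vanishes at the
origin to order $m-1+2s>m$. However, $H(\zeta w,2\rho)\ge c\rho^{2m-2}$ for small
$\rho$.
\end{rmrk}

\section{Blowups and tangent spaces}\label{S:tangent}

From now on $\psi\in C^\infty$ and $U$ solves \eqref{pb} in $\Q_3^+$. We study the
extended free boundary
\[
\Gamma_*=Q_1\cap\p\{z\in Q_3\mid U(z)=\psi(z),\ \p_y^aU(z)=0\},
\]
which contains $Q_1\cap\p\{U=\psi\}$. As in \cite{BDGP1}, we use the regularity
established in \cite{BDGP2}: locally up to $\{y=0\}$, the function $U$ is Lipschitz
in $(x,t)$, and $\nabla_xU$ and $y^aU_y$ are H\"older continuous.

We subtract the obstacle in a way that commutes with translations. Given an
integer $k\ge1$, set $c_0=1$, $c_j=c_{j-1}/(4j(j-s))$, and
\[
V=U-\sum_{j=0}^kc_jy^{2j}(\p_t-\Delta_x)^j\psi .
\]
Then $V$ solves the problem with zero obstacle and right-hand side
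\begin{equation}\label{F}
F=-c_ky^{2k}(\p_t-\Delta_x)^{k+1}\psi .
\end{equation}
For $z\in Q_1$ let $V_z=\zeta\,V(z+\cdot)$. The results of \cite{BDGP1} apply to
$V_z$ with $\ell=2k+2$. Near the origin, $V_z$ differs from the function used in
\cite[Section 3]{BDGP1} by $O(|(X,t)|^{2k+2})$, so the two have the same
frequencies and blowups below that order. We denote by $\kappa(z)$ the frequency
of $z\in\Gamma_*$, with $\kappa(z)=\infty$ if it reaches every level of
truncation. We need the following facts.

\begin{prop}[\cite{BDGP1}]\label{P:known}
We have $\kappa\ge1+s$ on $\Gamma_*$, and the sets $\{\kappa\ge\lambda\}$ are closed
in $Q_1$. Let $z\in\Gamma_*$ and $\kappa=\kappa(z)\le2k$.
\begin{itemize}
\item[(i)] For every $\ve>0$ and all small $r$, we have
$c_\ve r^{2\kappa+\ve}\le H(V_z,r)\le Cr^{2\kappa}$.
\item[(ii)] Every sequence $r_j\to0$ has a subsequence along which
$V_z\circ\delta_r/H(V_z,r)^{1/2}$ converges to a nonzero $\kappa$-homogeneous
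solution $P$ of the problem with zero obstacle, called a blowup at $z$. The
convergence holds in $L^2(\Sa_1^+,\Gb y^a)$, and also locally uniformly together
with $\nabla_x$ and $y^a\p_y$. The function $p=P(\cdot,-1)$ belongs to $\Vs$, and
$2\|\nabla p\|^2=\kappa\|p\|^2$.
\end{itemize}
\end{prop}

These are Theorems 6.8 and 7.1 and Lemmas 6.1, 6.6 and 10.2 of \cite{BDGP1}. As
for the closedness, the proof of Lemma 10.2 there gives
$H(V_z,r)\le Cr^{2\lambda}$, locally uniformly in $z$, as soon as
$\kappa(z)\ge\lambda$ and $\lambda\le2k$. This bound passes to limits in $z$.

The next lemma is all that we use about the shape of blowups. Statements of this
kind for integer frequencies are known, see \cite{BDGP1,FRS,CCT}.

\begin{lemma}\label{L:blow}
Let $\kappa$, $P$ and $p$ be as in Proposition~\ref{P:known}.
\begin{itemize}
\item[(i)] If $\kappa$ is an even integer, then $\check p=p$.
\item[(ii)] If $\kappa$ is an odd integer, then $a=0$ and $\p_yp(\cdot,0)$ is a
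nonzero polynomial.
\item[(iii)] If $a=0$ and $\kappa$ is not an odd integer, then
$p(\cdot,0)\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\kappa$ is an integer, write $p=p_N+p_D$ as in Lemma~\ref{L:res}. On $\{y=0\}$
we have $p_N\ge0$ and $\p_yp_D\le0$, and an odd function of constant sign
vanishes. Thus $p=p_N$ for even $\kappa$, and $p=p_D$ for odd $\kappa$. This proves
(i), (ii), and (iii) for even $\kappa$. If $a=0$ and $p(\cdot,0)\equiv0$, then
$\kappa$ is an integer by \eqref{spec}, which completes the proof of (iii).
\end{proof}

Fix an integer $m\ge1$ and take $2k\ge m+1$. For $z,z'\in Q_1$ and
$e\in\R^n\times\R$, we consider the functions
\begin{equation}\label{two}
V(z'+\cdot)-V(z+\cdot)\qquad\text{and}\qquad\p_eV(z+\cdot).
\end{equation}
By Lemma~\ref{L:diff}, the first is of class $\Df$ in $\Q_1^+$. By \eqref{F} and the
Lipschitz continuity of $V$, it is bounded by $C|z'-z|$, and its right-hand side
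is bounded by $C|z'-z|y^{2k}$. Here $|\cdot|$ is the Euclidean norm.

The second function is a limit of difference quotients, taken backward in time.
They converge boundedly and pointwise in $\{y>0\}$, and by \eqref{cacc} their
gradients converge weakly in $L^2(y^a)$. Hence $\p_eV(z+\cdot)$ is also of class
$\Df$, and it satisfies the same bounds with $|e|$ in place of $|z'-z|$. Two more
properties pass to the limit. The Neumann condition for $\p_eV$ holds weakly on
the open subset $\{V>0\}$ of the thin space. The trace of $\p_eV$ vanishes a.e.\ on
$\{V=0\}$, since there it is the derivative of a nonnegative Lipschitz function at
a zero.

Given $0<\mu\le m$, let $v_z$ and $v_{z,e}$ be the transforms of degree $\mu$ of
$V_z$ and $\zeta\,\p_eV(z+\cdot)$. By Lemma~\ref{L:rhs}, the right-hand sides $f$
associated with $v_{z'}-v_z$ and with $v_{z,e}$ satisfy, respectively,
\begin{equation}\label{fbound}
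\int_0^\infty(1+\sigma)^2\|f\|^2\le C|z'-z|^2
\qquad\text{and}\qquad
\int_0^\infty(1+\sigma)^2\|f\|^2\le C|e|^2 .
\end{equation}

\begin{dfn}\label{D:adm}
A compact set $K\subset\Gamma_*$ of points of finite frequency is
\emph{admissible} if there are linear subspaces $T_z\subset\R^n\times\R$, $z\in K$,
with the following properties.
\begin{itemize}
\item[(T1)] If $z_i\to z$, $e_i\in T_{z_i}$ and $e_i\to e$, then $e\in T_z$.
\item[(T2)] If $z_i\ne z_i'$ are points of $K$ tending to $z$, and
$(z_i'-z_i)/|z_i'-z_i|\to e$, then $e\in T_z$.
\item[(T3)] Let $(e',\tau)\in T_z$, and let $P$ be any blowup at $z$. If $\tau\ne0$,
then $\p_tP\equiv0$. If $\tau=0$, then $e'\cdot\nabla_xP\equiv0$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{L:crit}
Let $K\subset\Gamma_*$ be compact, with $\kappa<\mu+1$ on $K$. Let $\mathcal J(v)$
denote either $\I(v)$ or $\int\|v\|^2$. Suppose that, for all $z,z'\in K$ and all
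$e$,
\begin{equation}\label{crit}
\mathcal J(v_{z'}-v_z)\le C|z'-z|^2,\qquad\qquad
\mathcal J(v_{z,e})<\infty\ \Longrightarrow\ \mathcal J(v_{z,e})\le C|e|^2 .
\end{equation}
Then $K$ is admissible, with $T_z=\{e\mid\mathcal J(v_{z,e})<\infty\}$.
\end{lemma}

\begin{proof}
Since $\mathcal J^{1/2}$ is a seminorm, $T_z$ is a linear space. The function $V$
is smooth in $\{y>0\}$. So, in the situations of (T1) and (T2), the functions
$v_{z_i,e_i}$ and $(v_{z_i'}-v_{z_i})/|z_i'-z_i|$ converge pointwise to $v_{z,e}$.
Both properties then follow from \eqref{crit} and Fatou's lemma.

Let $e=(e',\tau)\in T_z$. By \eqref{hardy}, in either case
$\int_L^{L+1}\|v_{z,e}\|^2\le C(1+L)^2$. Put
$W_r=V(z+\delta_r\cdot)/H(V_z,r)^{1/2}$. By Proposition~\ref{P:known}(i), for every
$\ve>0$,
\[
r\,e'\cdot\nabla_xW_r+\tau\,\p_tW_r
=\frac{r^2(\p_eV)(z+\delta_r\cdot)}{H(V_z,r)^{1/2}}
=O(r^{2+\mu-\kappa(z)-\ve})
\]
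in $L^2_{\rm loc}(\Rnp\times(-1,-1/4))$. This is $o(r)$, because $\kappa(z)<\mu+1$.
If $\tau\ne0$, we let $r\to0$ along a blowup sequence and obtain $\p_tP=0$ in this
strip. If $\tau=0$, we first divide by $r$ and obtain $e'\cdot\nabla_xP=0$. By
homogeneity, these identities hold for all $t<0$.
\end{proof}

\begin{prop}\label{P:notodd}
Let $K\subset\Gamma_*$ be compact. Suppose that $m\le\kappa<m+1$ on $K$, and that
no point of $K$ has odd integer frequency. Then $K$ is admissible.
\end{prop}

\begin{proof}
We take $\mu=m$ and $\mathcal J=\I$ in Lemma~\ref{L:crit}. By \eqref{fbound} and
Theorem~\ref{T:carleman}, it suffices to verify \eqref{hyp} for $v_{z'}-v_z$, and
for $v_{z,e}$ when $\I(v_{z,e})<\infty$.

\medskip
\emph{Step 1: Differences.} By Proposition~\ref{P:known}(i), the integrals
$\int_L^{L+1}\|v_z\|^2$ are bounded, and they tend to zero if $\kappa(z)>m$. If
$\kappa(z)=m$, then $m$ is even. In that case Proposition~\ref{P:known}(ii) and
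Lemma~\ref{L:blow}(i) give $\int_L^{L+1}\|v_z-\check v_z\|^2\to0$. Hence
$v_{z'}-v_z$ satisfies \eqref{hyp}.

\medskip
\emph{Step 2: Derivatives.} Let $v=v_{z,e}$ and $\I(v)<\infty$. The first condition
in \eqref{hyp} follows from \eqref{hardy} and dominated convergence. Suppose that
the second one fails. Then there are $\ve>0$ and $L_i\to\infty$ with
\begin{equation}\label{contra}
(-1)^m\int_{L_i}^{L_i+1}\langle v,\check v\rangle\,d\sigma\le-\ve .
\end{equation}
Set $M_i^2=\int_{L_i}^{L_i+1}\|v\|^2\ge\ve$ and
\[
v_i=\frac{v(L_i+\cdot)}{M_i},\qquad f_i=\frac{f(L_i+\cdot)}{M_i},\qquad
p_i=\int_0^1v_i\,d\sigma .
\]
Let $J=(-1,2)$. By \eqref{fbound}, $f_i\to0$ in $L^2(J;\Hs)$. The tails of the
integral defining $\I(v)$ tend to zero. Dividing an increment in $J$ into three
equal steps, we deduce that
$\int_J\int_J\|v_i(\sigma)-v_i(\sigma')\|^2\to0$. Hence $v_i-p_i\to0$ in
$L^2(J;\Hs)$, and $\|p_i\|\to1$.

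By \eqref{enloc}, $v_i$ is bounded in $L^2(0,1;\Vs)$, so $p_i$ is bounded in $\Vs$.
Along a subsequence, $v_i$ therefore converges to a function $p\in\Vs$ that does
not depend on $\sigma$ and has $\|p\|=1$. The convergence is strong in
$L^2(J;\Hs)$ and weak in $L^2(0,1;\Vs)$. Passing to the limit in \eqref{eqv} and
\eqref{enloc}, we find $\mathscr Np=mp$ and $2\|\nabla p\|^2\le m\|p\|^2$. So
$p=p_N+p_D$ as in Lemma~\ref{L:res}.

We claim that $p_D=0$. This is automatic if $a>0$. If $a=0$, we may assume that the
rescalings of $V_z$ with $r=e^{-L_i}$ converge to a blowup. By
Lemma~\ref{L:blow}(iii), this blowup is positive somewhere on the thin space.
Hence there is a nonempty open set $O\subset\R^n\times(0,1)$ such that, for large
$i$, the function $v_z(L_i+\cdot)$ is positive on $O$. On $O$ the functions $v_i$
satisfy the weak Neumann condition, and thus so does $p$. The polynomial
$\p_yp_D(\cdot,0)$ then vanishes on an open set, and $p_D=0$.

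It follows that $(-1)^m\int_0^1\langle v_i,\check v_i\rangle\to\|p_N\|^2=1$, which
contradicts \eqref{contra}.
\end{proof}

It remains to consider odd $m$ and $a=0$. For $z\in\Gamma_*$ and $0<r<1$, let
\[
\Omega(z,r)=\{x\in B_{1/r}\mid V(z+(rx,0,-r^2))>0\}.
\]
With $\eta$ given by Proposition~\ref{P:small} for $\mu=m-\frac12$, we define
\[
E_{m,j}=\{z\in\Gamma_*\mid\kappa(z)\ge m,\ \gamma'(\Omega(z,r))\le\eta
\text{ for all }0<r<1/j\}.
\]

\begin{prop}\label{P:odd}
Let $a=0$ and let $m$ be odd. The sets $E_{m,j}$ are closed in $Q_1$, and every
point of frequency $m$ belongs to one of them. Every compact set
$K\subset E_{m,j}$ on which $\kappa<m+\frac12$ is admissible.
\end{prop}

\begin{proof}
The closedness follows from Proposition~\ref{P:known} and Fatou's lemma. Let
$\kappa(z)=m$. Along any blowup sequence, the rescaled normal derivatives at
$t=-1$ converge locally uniformly. By Lemma~\ref{L:blow}(ii), their limit is
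nonzero a.e. Since $V=0$ wherever $\p_yV\ne0$, the indicator function of
$\Omega(z,r)$ tends to zero a.e.\ along the sequence. Thus
$\gamma'(\Omega(z,r))\to0$ as $r\to0$, and $z\in E_{m,j}$ for some $j$.

For the last assertion we replace $\zeta$ with $\zeta\circ\delta_j$. This only
changes the constants in \eqref{fbound}, and does not affect the proof of
Lemma~\ref{L:crit}. We take $\mu=m-\frac12$ and $\mathcal J(v)=\int\|v\|^2$. For
$z\in K$ we have $v_z\in L^2(\R;\Hs)$, since $\kappa(z)>\mu$. The functions
$v_z(\sigma)$ and $v_{z,e}(\sigma)$ vanish unless $e^{-\sigma}<1/j$, and their
traces vanish a.e.\ outside $\Omega(z,e^{-\sigma})$. Hence \eqref{crit} follows
from Proposition~\ref{P:small} and \eqref{fbound}.
\end{proof}

\section{Structure of the free boundary}\label{S:structure}

For a blowup $P$ we define its spatial and its total dimension by
\[
d_x(P)=\dim\{e'\in\R^n\mid e'\cdot\nabla_xP\equiv0\},\qquad
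d(P)=\begin{cases}d_x(P)+1&\text{if }\p_tP\equiv0,\\
d_x(P)&\text{otherwise.}\end{cases}
\]
We always have $d(P)\le n$. Indeed, a nonzero homogeneous solution that depends
only on $y$ has degree $0$ or $2s$, whereas $\kappa\ge1+s$. If $\kappa(z)<\infty$,
we let $d(z)$ and $d_x(z)$ be the \emph{minima} of $d(P)$ and $d_x(P)$ over all
blowups at $z$. By (T3),
\begin{equation}\label{dim}
\dim T_z\le d(z),\qquad\dim\big(T_z\cap\{\tau=0\}\big)\le d_x(z).
\end{equation}

The following lemma goes back to Glaeser \cite{Gl}. We recall its proof in
Section~\ref{S:app}.

\begin{lemma}\label{L:glaeser}
Let $K\subset\R^N$ be compact, and let $T_z$, $z\in K$, be linear subspaces
satisfying \textup{(T1)} and \textup{(T2)}. Then every $z_0\in K$ has a
neighborhood in which $K$ is contained in a $C^1$ submanifold whose tangent space
at $z_0$ is $T_{z_0}$.
\end{lemma}

\begin{thrm}[Structure of the free boundary]\label{T:structure}
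Let $0\le a<1$, $\psi\in C^\infty$, and let $U$ solve \eqref{pb} in $\Q_3^+$.
\begin{itemize}
\item[(i)] Let $z_0\in\Gamma_*$ have finite frequency. Let
$\lambda\in[\lfloor\kappa(z_0)\rfloor,\kappa(z_0)]$ be a number that is not an odd
integer. Then, in a neighborhood of $z_0$, the set $\{\kappa\ge\lambda\}$ is
contained in a single $C^1$ submanifold of $\R^n\times\R$ of dimension at most
$d(z_0)$. Its tangent space at $z_0$ satisfies \textup{(T3)} for every blowup at
$z_0$.
\item[(ii)] For $d=0,\dots,n$, the set
$\{z\in\Gamma_*\mid\kappa(z)<\infty,\ d(z)\le d\}$ is contained in a countable union
of $C^1$ submanifolds of $\R^n\times\R$ of dimension at most $d$. In particular, all
the free boundary points of finite frequency lie on countably many $C^1$
hypersurfaces.
\item[(iii)] For every time $t_0$ and $d=0,\dots,n$, the set of those $x$ for which
$z=(x,t_0)\in\Gamma_*$, $\kappa(z)<\infty$ and $d_x(z)\le d$ is contained in a
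countable union of $C^1$ submanifolds of $\R^n$ of dimension at most $d$.
\end{itemize}
\end{thrm}

\begin{proof}
(i) Let $m=\lfloor\kappa(z_0)\rfloor\ge1$. By Proposition~\ref{P:known}, $z_0$ has a
compact neighborhood $\mathscr O$ in $Q_1$ such that $\kappa<m+1$ on
$\Gamma_*\cap\mathscr O$. The set $K=\{\kappa\ge\lambda\}\cap\mathscr O$ is compact
and contains no point of odd integer frequency. By Proposition~\ref{P:notodd} it is
admissible. We conclude by Lemma~\ref{L:glaeser} and \eqref{dim}.

(ii) Consider the countable family formed by the sets
$\{\lambda\le\kappa<\lfloor\lambda\rfloor+1\}$, where $\lambda\ge1$ is rational and
not an odd integer, and, if $a=0$, by the sets $E_{m,j}\cap\{\kappa<m+\frac12\}$.
By Lemma~\ref{L:blow}(ii) and Proposition~\ref{P:odd}, these sets cover all points
of finite frequency. Each of them is locally compact, and its compact subsets are
admissible by Propositions~\ref{P:notodd} and \ref{P:odd}. By Lemma~\ref{L:glaeser}
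and \eqref{dim}, each of these sets is contained, near any of its points $z$ with
$d(z)\le d$, in a $C^1$ submanifold of dimension at most $d$. Countably many such
neighborhoods suffice, by Lindel\"of's theorem.

(iii) If $K$ is admissible, then $K\cap\{t=t_0\}$ and the spaces
$T_z\cap\{\tau=0\}$ satisfy (T1) and (T2) in $\R^n$. We argue as in (ii), using the
second inequality in \eqref{dim}.
\end{proof}

\begin{rmrk}
At a singular point, $d_x$ is the spatial dimension defined in \cite{BDGP1}. For
$0\le a<1$ and smooth obstacles, Theorem~\ref{T:structure} thus contains the
covering in \cite[Theorem 11.2]{BDGP1}, with manifolds that are differentiable in
time as well. When the blowup depends on $t$, it lowers their dimension from
$d_x+1$ to $d_x$. At a general point, (T3) shows that the spatial tangent
directions to the set of points of equal frequency are directions of invariance of
all the blowups at once.
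\end{rmrk}

\section{Appendix}\label{S:app}

Here we prove Lemmas \ref{L:cut}, \ref{L:energy} and \ref{L:glaeser}.

\begin{proof}[Proof of Lemma~\ref{L:cut}]
Since $\zeta$ is even in $y$, we have $\zeta_y=O(y)$, and $\Delta_a\zeta$ is bounded.
The equation for $\zeta w$ follows from the product rule. Denote the left-hand side
of \eqref{diss} by $D(w,\vf)$. Expanding, we find
\[
D(\zeta w,\vf)-D(w,\zeta^2\vf)=
\int_{\Q^+}w^2\big[\zeta\zeta_t\vf+|\nabla\zeta|^2\vf
+\zeta\nabla\zeta\cdot\nabla\vf\big]y^a .
\]
We integrate the last term by parts. There is no boundary term, because
$y^a\zeta_y=O(y^{1+a})$. The right-hand side then becomes
$\int(F_\zeta-\zeta F)\,\zeta w\,\vf\,y^a$, which proves the first assertion.

For \eqref{cacc}, take $\vf=\zeta^2\theta(t)$ in \eqref{diss}, where $\theta$ is
nonincreasing and vanishes near $t=0$. The term containing $\theta'$ is
nonnegative and can be dropped. Use Young's inequality and let $\theta\uparrow1$.
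\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:energy}]
Since $w$ has bounded support, we may take $\vf=\theta(t)\Gb$ in \eqref{diss}, with
$0\le\theta\in C_0^\infty(-\infty,0)$. We have
$y^a\p_t\Gb+\operatorname{div}(y^a\nabla\Gb)=0$ and $\p_y^a\Gb=0$. So, after an
integration by parts, the terms containing derivatives of $\Gb$ cancel, and
\[
\int\Big[-\frac12\theta'w^2+\theta|\nabla w|^2\Big]\Gb\,y^a
\le\int\theta Fw\,\Gb\,y^a .
\]
With $t=-e^{-2\sigma}$ and $\theta=\chi(\sigma)e^{2\mu\sigma}$, this is
\eqref{enloc}. To obtain \eqref{en}, let $\chi\uparrow1$ with $\chi'\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:glaeser}]
Let $T=T_{z_0}$, and write vectors as $(u,u^\perp)\in T\oplus T^\perp$. Replace $K$
with its intersection with a small closed ball about $z_0$. By (T1) and (T2), we may
then assume that $|u^\perp|\le|u|$ for all vectors in the spaces $T_z$, and for all
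differences of points of $K$. In particular, $K$ is the graph of a Lipschitz map
$g$ defined on a compact subset of $T$.

For $z\in K$, let $\mathcal A_z$ be the set of linear maps $T\to T^\perp$ whose graph
contains $T_z$. It is a nonempty affine space. If $A\in\mathcal A_z$ and $z_i\to z$,
then (T1) gives
\[
\sup\{|u^\perp-Au|\mid(u,u^\perp)\in T_{z_i},\ |u|\le1\}\to0 .
\]
Modifying $A$ on the projection of $T_{z_i}$ to $T$, we obtain
$A_i\in\mathcal A_{z_i}$ with $A_i\to A$. Thus $z\mapsto\mathcal A_z$ is lower
semicontinuous, and by Michael's theorem \cite{Mi} it has a continuous selection
$A_z$. Note that $A_{z_0}=0$.

By (T2) and compactness, for $z=(u,g(u))$ and $(u',g(u'))$ in $K$ we have, uniformly,
\[
|g(u')-g(u)-A_z(u'-u)|=o(|u'-u|).
\]
Whitney's extension theorem now provides a $C^1$ extension of $g$ with differential
$A_z$ at the points of $K$. Its graph is the required submanifold.
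\end{proof}

\end{document}
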